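\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\C}{{\cal C}}
\newcommand{\D}{{\cal D}}
\newcommand{\Hc}{{\cal H}}
\newcommand{\Kc}{{\cal K}}
\newcommand{\Pc}{{\cal P}}
\newcommand{\T}{{\cal T}}
\newcommand{\W}{{\cal W}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title{How Many Priorities Do Good-For-Games Automata Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An automaton is \emph{good for games} (GFG), or history-deterministic, if its nondeterministic choices can be made online without losing any word of its language. Boker, Kupferman, and Skrzypczak proved that GFG parity automata are B\"uchi-type and co-B\"uchi-type: whenever the language allows one of these conditions, the condition can be placed on a substructure of the automaton. The corresponding question for other parity indices has remained open.

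We show that typeness holds exactly for the indices with at most two priorities, and we prove a substitute that holds for all indices. If the language of a GFG parity automaton with $n$ states allows an index with $k$ even priorities, then it has a GFG automaton of that index with at most $n^k$ states. For $k=1$, no states are added. For every index with $k\geq 2$, a superlinear blow-up is unavoidable: we prove a lower bound of $n^{3/2-\eps}$ in general, and of $n^{2-\eps}$ from the index $[0,3]$ upwards. For $[0,3]$ and $[1,5]$, this matches the exponent of the upper bound.

The same technique gives a lower bound of $n^{2-\eps}$ for the determinization of GFG B\"uchi automata. Thus, the exponent in the known quadratic construction is optimal.
\end{abstract}

\section{Introduction}

A parity automaton has two main resources: its states and its \emph{index}, namely the interval of priorities that it uses. Both affect the cost of solving the games in which the automaton serves as a winning condition. For deterministic automata, the two resources do not compete. The indices that a language allows can be read from the cycles of any deterministic automaton for it~\cite{Wag79,NW98}, and each of them can be attained by changing priorities alone~\cite{CM99}. A property of this kind is called \emph{typeness}~\cite{KPB94}.

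In games, deterministic automata may be replaced by \emph{good for games} (GFG) automata~\cite{HP06}, in which a strategy chooses transitions as the letters arrive. For each index, the two models have the same expressive power~\cite{KSV06,NW98,BKKS13}, but they differ in size. GFG co-B\"uchi automata can be exponentially smaller than deterministic ones, whereas GFG B\"uchi automata can be determinized with a quadratic blow-up~\cite{KS15}. Only recently was it shown that some blow-up is needed in the B\"uchi case: Casares, Prakash, and Thejaswini~\cite{CPT26} give a GFG automaton with $65$ states whose deterministic equivalents need $66$.

Typeness of GFG automata was studied by Boker, Kupferman, and Skrzypczak~\cite{BKS17}. They proved that, after removal of redundant transitions, GFG Rabin automata are B\"uchi-type and GFG Streett automata are co-B\"uchi-type. For parity automata, this settles the indices $[0,1]$ and $[1,2]$. Casares, Colcombet, Fijalkow, and Lehtinen~\cite[Section~6]{CCFL24} raised the question of whether the result extends to arbitrary indices.

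We first show that it does not. There are GFG automata whose languages allow the index $[1,3]$, and whose substructures need arbitrarily many priorities. Together with our other results, this shows that typeness fails for every index with more than two priorities.

We then show that the index can nevertheless always be reduced at a polynomial cost. If the target index has $k$ even priorities, then $n^k$ states suffice, regardless of the number of priorities in the given automaton. In particular, the index $[1,3]$, which corresponds to a single Rabin pair, can be attained without adding states. Going through determinization, in contrast, may be exponential.

We continue with lower bounds, which show that in GFG automata states and priorities do compete. Reducing the index may require $n^{2-\eps}$ states whenever the target contains $[0,3]$, and $n^{3/2-\eps}$ states for the targets $[0,2]$ and $[1,4]$. Hence the cost is linear exactly when $k=1$, and its exponent is exactly $2$ for $[0,3]$ and $[1,5]$. For the other indices with $k\geq2$, we do not determine the exact exponent. Finally, we use the same technique to obtain a lower bound of $n^{2-\eps}$ for determinizing GFG B\"uchi automata. The alphabets in these lower bounds have size polynomial in $n$.

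Our upper bound builds on several earlier ideas. The merging of memories comes from~\cite{BKS17}. Covering all states by well-behaved ones, and following the oldest surviving run, go back to~\cite{KS15}. Covering arguments also underlie the minimization procedures of~\cite{AK22,CLW26}, and Lehtinen and Prakash~\cite{LP25} use them in an induction that, like ours, removes the least priority at each step. Their induction is on the index of the automaton, whereas ours is on the index of its language.

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:nontype} presents the counterexample to typeness, and Section~\ref{sec:upper} the upper bound. Sections~\ref{sec:03} and~\ref{sec:02} contain the lower bounds. Section~\ref{sec:cons} collects the resulting picture and treats determinization.

\section{Preliminaries}\label{sec:prelim}

\subsection{Automata}

A \emph{nondeterministic parity word automaton} (NPW) is a tuple $\A=\langle\Sigma,Q,q_0,\Delta\rangle$, where $\Delta\subseteq Q\times\Sigma\times\mathbb{N}\times Q$ is a finite set of transitions, each carrying a letter and a \emph{priority}. A run is accepting if the least priority that it sees infinitely often is even. Automata, including deterministic ones, need not be complete. We write $L(q)$ for the language accepted from a state $q$, and $|\A|$ for the number of states. For a finite word $u$, we let $u^{-1}L=\{w\mid uw\in L\}$. In Section~\ref{sec:cons} we transfer the results to automata with priorities on states.

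An \emph{index} is an interval $I=[i,j]$, and we identify intervals that differ by an even shift. Thus, $[1,4]$ contains $[0,2]$. We write $k(I)$ for the number of even elements of $I$. An \emph{$I$-automaton} has all its priorities in $I$. B\"uchi and co-B\"uchi automata are $[0,1]$- and $[1,2]$-automata, respectively. A language is \emph{$I$-realizable} if some deterministic $I$-automaton recognizes it.

A \emph{cycle} is the set of transitions of a nonempty closed path. It is \emph{accepting} if its least priority is even, and \emph{rejecting} otherwise. If two accepting cycles share a state, then their union is an accepting cycle, and likewise for rejecting cycles. An \emph{$[i,j]$-chain} is a sequence of cycles $Z_i\supseteq\dots\supseteq Z_j$ in which $Z_r$ is accepting iff $r$ is even. We use the following classical result, whose case $i=j$ is immediate.

\begin{theorem}[\cite{Wag79,NW98}]\label{thm:wagner}
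Let $\D$ be a deterministic parity automaton in which every state has a nonempty language. The languages of all its states are $[i,j]$-realizable iff $\D$ has no $[i+1,j+1]$-chain.
\end{theorem}

\subsection{Good-For-Games Automata}

An NPW is \emph{GFG} if some strategy, which chooses each transition according to the letters read so far, produces an accepting run on every word of the language. We say that GFG-NPWs are \emph{$I$-type} if every GFG-NPW with an $I$-realizable language can be turned into an equivalent GFG $I$-automaton by deleting transitions and changing priorities. The new automaton is then said to be defined on a \emph{substructure} of the old one.

A \emph{strategy automaton} for $\A$ is a deterministic automaton $\D$, whose states are called \emph{memories}, together with a map $\tau$ from memories to states of $\A$. The map must take transitions to transitions with the same letter and priority, and must satisfy $L(m)=L(\tau(m))\neq\emptyset$ for every memory $m$. We call $m$ a memory \emph{of} $\tau(m)$, and we view paths of $\D$ also as paths of $\A$. Every GFG-NPW has a finite-state strategy~\cite{BKKS13}, and each reachable memory of such a strategy has the language of its state~\cite{BKS17}. Hence, every GFG-NPW with a nonempty language has a strategy automaton that starts in a memory of $q_0$.

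We say that $\D$ \emph{resolves} $\A$ if, in addition, every state and every transition of $\A$ is in the image of $\D$. This can be achieved by deleting all other states and transitions, which does not change the languages of the remaining states. A resolved automaton has the following property.
\begin{description}
\item[(R)] A state $q$ has an $a$-transition iff $a^{-1}L(q)\neq\emptyset$, and every such transition leads to a state whose language is $a^{-1}L(q)$.
\end{description}

The next lemma is the form that the tightening of~\cite{BKS17} takes for the parity condition.

\begin{lemma}\label{lem:tight}
Let $\A$ be resolved. We can delete transitions from $\A$, preserving the languages of all states, so that the result is resolved by a strategy automaton in which every two distinct memories $m,m'$ of the same state are joined by a path from $m$ to $m'$ whose least priority is odd.
\end{lemma}

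\begin{proof}
Among the strategy automata that have a memory of every state, let $\D$ have the fewest memories. Suppose that $m$ and $m'$ violate the condition. Remove $m'$ and redirect its incoming transitions to $m$. Consider a word that $\D$ accepts from one of the remaining memories. Since $L(m)=L(m')$, along the new run the unread suffix always belongs to the original language of the current memory. Hence the new run is accepting if it is redirected finitely often. It is also accepting if it is redirected infinitely often, as each piece between consecutive redirections is a path of $\D$ from $m$ to $m'$, and so has an even least priority. All the new runs are runs of $\A$, so we have obtained a smaller strategy automaton, a contradiction. It remains to delete the transitions that $\D$ does not use.
\end{proof}

Let $U$ be a nonempty set of nonempty finite words, and suppose that $\D$ can read all of $U^*$ from a memory $m$. We call $m$ \emph{$U$-recurrent} if every memory reached from $m$ by a word in $U^*$ leads back to $m$ by a word in $U^*$. By finiteness, some word in $U^*$ always leads from $m$ to a $U$-recurrent memory. The transitions taken on $U^*$ from a $U$-recurrent memory are those of a single closed path with a label in $U^+$.

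\section{Typeness Fails for the Index $[1,3]$}\label{sec:nontype}

Our counterexample has a state in which a strategy must sometimes wait. Each reason for waiting involves only two of the loops of this state, but a single assignment of priorities has to serve all of them.

\begin{theorem}\label{thm:nontype}
For every $h\geq2$ there is a GFG-NPW with a $[1,3]$-realizable language, such that every equivalent GFG-NPW on a substructure of it uses at least $2h-2$ priorities.
\end{theorem}

\begin{proof}
Let $\Sigma_0=\{2,\dots,2h+1\}$, and let $\Sigma_i=\{2i,2i+1,y_i\}$ for $1\leq i\leq h$. The alphabet is the union of these sets. Let $K_0\subseteq\Sigma_0^\omega$ consist of the words in which, infinitely often, an even letter is immediately followed by a letter that is not smaller. For $i\geq1$, let $K_i\subseteq\Sigma_i^\omega$ consist of the words with infinitely many letters other than $2i+1$. Note that $K_i$ and $K_j$ agree on $(\Sigma_i\cap\Sigma_j)^\omega$. Let $L$ be the set of words that have a suffix in some $K_i$.

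For each $i$, fix a complete deterministic automaton $\T_i$ over $\Sigma_i$, with priorities $2$ and $3$, that recognizes $K_i$ from all its states. Then $L$ is recognized by the deterministic automaton that runs $\T_i$ until it reads a letter outside $\Sigma_i$, and then moves, with priority $1$, to the next automaton in cyclic order. So $L$ is $[1,3]$-realizable.

The NPW $\A$ consists of $\T_0,\dots,\T_h$ and an initial state $s$. For every $p\in\Sigma_0$, the state $s$ has a $p$-loop of priority $p$. The remaining transitions have priority $1$. They go from $s$ to $\T_0$ on every letter of $\Sigma_0$, from $s$ to $\T_i$ on $y_i$, and from every state of $\T_i$, for $0\leq i\leq h$, to $s$ on every letter outside $\Sigma_i$.

An accepting run eventually stays in some $\T_i$ or in $s$. In the latter case, the least letter read infinitely often is even, so the word has a suffix in $K_0$. Thus, $\A$ accepts only words of $L$.

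Consider the strategy that moves from $s$ to $\T_0$ exactly when the current letter is in $\Sigma_0$ and no $\Sigma_i$ with $i\geq 1$ contains both it and the previous letter. If the input has a suffix in $K_i$ with $i\geq1$, then this move is made finitely often, and the run eventually stays in $\T_i$, in $\T_0$, or in $s$. In the last two cases, the input ends with a word over $\{2i,2i+1\}$ with infinitely many occurrences of $2i$. So the run is accepting in all three cases. Any other word of $L$ has a suffix in $K_0$ and no suffix over a single $\Sigma_i$ with $i\geq1$. On such a word, the run eventually stays in $\T_0$ and accepts. Hence $\A$ is GFG and recognizes $L$.

Now let $\A'$ be an equivalent GFG-NPW on a substructure of $\A$. Call $i\geq1$ \emph{special} if some accepting cycle of $\A'$ visits $s$ and reads $y_i$. At most one $i$ is special, as otherwise the union of two such cycles yields an accepted word outside $L$.

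Suppose that $i$ is not special. Feed the strategy of $\A'$ with the letters $2i$ and $2i+1$ in alternation, and whenever it enters $\T_0$, insert the letter $y_i$, which brings it back to $s$. The resulting word is in $K_i$, so the run is accepting, and therefore $y_i$ is inserted only finitely often. It follows that the loops on $2i$ and $2i+1$ belong to $\A'$ and together form an accepting cycle. Write $c(p)$ for the new priority of the $p$-loop. Since $(2i+1)^\omega\notin L$, the priority $c(2i+1)$ is odd, and so $c(2i)$ is even and smaller. Finally, if $i<j$ are both not special, then $((2i+1)(2j))^\omega\notin L$ gives $c(2i+1)<c(2j)$. We have found $2(h-1)$ distinct priorities.
\end{proof}

\section{Index Reduction for GFG-NPWs}\label{sec:upper}

We turn to our positive result, in which the structure of the automaton is allowed to change.

\begin{theorem}\label{thm:upper}
Let $I$ be an index with $k(I)\geq1$. Every GFG-NPW with $n$ states and an $I$-realizable language has an equivalent GFG $I$-automaton with at most $n^{k(I)}$ states.
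\end{theorem}

The proof removes the least priority of $I$ and applies the induction hypothesis to a part of the automaton. We first describe this part.

Let $\A$ be resolved, and let $\A^\circ$ be a resolved subautomaton of it, possibly empty. For a state $p$ of $\A^\circ$, we write $L^\circ(p)$ for its language in $\A^\circ$, and $S(p)$ for the set of labels of infinite paths of $\A^\circ$ from $p$. We call $\A^\circ$ a \emph{core} if
\[
L^\circ(p)=L(p)\cap S(p)\qquad\text{and}\qquad S(p')=a^{-1}S(p)
\]
for all its states $p$ and all its $a$-transitions from $p$ to $p'$. The core \emph{covers} a word $w\in L(q)$ if $w=uw'$ and some state $p$ of the core satisfies $L(p)=u^{-1}L(q)$ and $w'\in S(p)$.

\begin{lemma}\label{lem:odd}
Suppose that $\D$ resolves $\A$ and that all the languages $L(q)$ are $[1,j]$-realizable, where $j\geq2$. Then $\A$ has a core whose languages are $[2,j]$-realizable, and which covers all the words of $L(q)$, for every state $q$.
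\end{lemma}

\begin{proof}
For a state $s$ of $\A$ or of $\D$, let $E(s)$ be the set of labels of infinite paths from $s$ all of whose transitions lie on accepting cycles. Clearly $E(m)\subseteq E(\tau(m))$. Call a memory $m$ \emph{good} if $E(m)=E(\tau(m))\neq\emptyset$.

We claim that if $E(q)\neq\emptyset$, then some memory $m$ satisfies $L(m)=L(q)$ and $E(q)\subseteq E(m)$. Let $Z$ be the union of the accepting cycles through $q$. It is an accepting cycle, and it contains all the paths that define $E(q)$. Suppose that the claim fails. Then for every memory $m$ with $L(m)=L(q)$, some finite path in $Z$ from $q$ has a label on which $\D$, starting in $m$, takes a transition that lies on no accepting cycle. (By (R), it can read this label.) Extend the path to a closed path that traverses all of $Z$. The label of this closed path leads from $m$ to a memory whose language is again $L(q)$. Starting from a memory of $q$ and concatenating such labels, we obtain a word that $\A$ accepts from $q$ and that $\D$ rejects, a contradiction.

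We can even choose $m$ to be good. Indeed, among the states $q'$ with $L(q')=L(q)$ and $E(q')\supseteq E(q)$, take one for which $E(q')$ is maximal, and apply the claim to it. Both inclusions in $E(q')\subseteq E(m)\subseteq E(\tau(m))$ are then equalities.

If an $a$-transition from a good memory $m$ to $m'$ lies on an accepting cycle, then
\[
\emptyset\neq E(m')=a^{-1}E(m)=a^{-1}E(\tau(m))\supseteq E(\tau(m')),
\]
so $m'$ is good too. Let $\D^\circ$ consist of the good memories and these transitions, and let $\A^\circ$ be its image. For a good memory $m$ of $p$, we have $E(m)\subseteq S(p)\subseteq E(p)$, so the three sets are equal. Hence $\D^\circ$ accepts from $m$ the language $L(p)\cap S(p)$, which contains $L^\circ(p)$ and thus equals it. So $\D^\circ$ resolves $\A^\circ$, and $\A^\circ$ is a core. An accepting run of $\A$ eventually uses only transitions on accepting cycles, so the claim gives the covering property.

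Finally, every cycle of $\D^\circ$ is contained in an accepting cycle of $\D$. A $[3,j+1]$-chain in $\D^\circ$ would therefore extend to a $[2,j+1]$-chain in $\D$. By Theorem~\ref{thm:wagner}, the languages of the core are $[2,j]$-realizable.
\end{proof}

For the dual case, call a transition of $\A$ \emph{final} if it lies on no rejecting cycle of $\A$, and call a transition of $\D$ final if its image is. Every run with infinitely many final transitions is accepting.

\begin{lemma}\label{lem:even}
Suppose that $\D$ resolves $\A$ as in Lemma~\ref{lem:tight} and that all the languages $L(q)$ are $[0,j]$-realizable, where $j\geq1$. Then $\A$ has a core whose languages are $[1,j]$-realizable, and which covers every word $w\in L(q)$ on which $\D$, starting in a memory of $q$, takes finitely many final transitions.
\end{lemma}

\begin{proof}
We first show that every non-final transition of $\D$ lies on a rejecting cycle of $\D$. Its image lies on a closed path of $\A$ whose least priority is odd. Lift each of the other transitions of this path to $\D$. Wherever two consecutive lifts do not meet, the gap is between two memories of one state, and we fill it with a path whose least priority is odd. The least priority of the resulting closed path is odd.

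For a memory $m$, let $N(m)$ be the set of labels of infinite paths from $m$ without final transitions. For a state $p$ of $\A$, let $N(p)$ be the set of labels $w$ of infinite paths from $p$ such that \emph{no} path from $p$ on a prefix of $w$ has a final transition. By (R), we have $N(\tau(m))\subseteq N(m)$. Call $m$ \emph{good} if $N(m)=N(\tau(m))\neq\emptyset$.

We claim that if $N(m)\neq\emptyset$, then some state $p$ satisfies $L(p)=L(m)$ and $N(m)\subseteq N(p)$. Let $Z$ be the union of the rejecting cycles of $\D$ through $m$. It is a rejecting cycle, and by the first paragraph it contains all the paths that define $N(m)$. Suppose that the claim fails. Then for every state $p$ with $L(p)=L(m)$, some finite path in $Z$ from $m$ has the same label as a path from $p$ that contains a final transition. Extend the former to a closed path that traverses all of $Z$. By (R), the latter extends along the same letters to a state whose language is again $L(m)$. Iterating from $\tau(m)$, we obtain a word that is accepted from $\tau(m)$ and rejected from $m$, a contradiction.

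Given $m$ with $N(m)\neq\emptyset$, choose a memory $m_1$ with $L(m_1)=L(m)$ and $N(m_1)\supseteq N(m)$, for which $N(m_1)$ is maximal. Let $p$ be the state that the claim gives for $m_1$, and let $m_2$ be a memory of $p$. Both inclusions in $N(m_1)\subseteq N(p)\subseteq N(m_2)$ are equalities. Thus, $m_2$ is good, $L(m_2)=L(m)$, and $N(m_2)\supseteq N(m)$.

If a non-final $a$-transition leads from a good memory $m$ to $m'$, then
\[
\emptyset\neq N(m')=a^{-1}N(m)=a^{-1}N(\tau(m))\subseteq N(\tau(m')),
\]
so $m'$ is good. Moreover, $m'$ leads back to $m$ by non-final transitions. Hence the good memories $m$ with $L(m)\cap N(m)\neq\emptyset$ are closed under non-final transitions. Let $\D^\circ$ consist of these memories and transitions, and let $\A^\circ$ be its image.

Every $a$-transition of $\A^\circ$ from $p$ to $p'$ satisfies $N(p')=a^{-1}N(p)\neq\emptyset$. As $N(p)$ is topologically closed, it follows that $S(p)\subseteq N(p)$. For a memory $m$ of $p$ in $\D^\circ$, we also have $N(p)=N(m)\subseteq S(p)$. As in Lemma~\ref{lem:odd}, we conclude that $\A^\circ$ is a core, resolved by $\D^\circ$. A word as in the statement has a suffix in $L(m)\cap N(m)$, where $m$ is the memory reached before this suffix, and the corresponding memory $m_2$ shows that the word is covered.

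Finally, every cycle of $\D^\circ$ is contained in a rejecting cycle of $\D$. A $[2,j+1]$-chain in $\D^\circ$ would therefore extend to a $[1,j+1]$-chain in $\D$, and Theorem~\ref{thm:wagner} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The case of the empty language is trivial, so we may assume that $\A$ is resolved and that all the languages $L(q)$ are $I$-realizable. Let $k=k(I)$. By induction on $|I|$, we construct an $I$-automaton $\B$ with at most $n^k$ states, and for every state $q$ a state $e(q)$ from which $\B$ is GFG with language $L(q)$. When the least element of $I$ is even, we also construct a map $\pi$ from $\B$ to $\A$ that takes transitions to transitions on the same letter and satisfies $\pi(e(q))=q$.

For $I=[0,0]$, give all the transitions of $\A$ priority $0$. The languages $L(q)$ are closed, so by (R) they do not change.

In each of the two induction steps, we have a core $\A^\circ$ and, by the induction hypothesis, an automaton $\B^\circ$ for it, with states $e^\circ(p)$. Both steps use the following \emph{leader rule} for an input $w\in L(q)$. After each prefix $u$, place a new token on every state $p$ of the core with $L(p)=u^{-1}L(q)$. Move the tokens along arbitrary transitions of the core, and discard those that cannot move. A token placed on $p$ survives forever iff the rest of the input is in $S(p)$. The \emph{leader} is the oldest surviving token, with ties broken in a fixed way. After the first letter, and whenever the leader changes, restart $\B^\circ$ in $e^\circ(p)$, where $p$ is the current state of the leader. Between restarts, follow the strategy of $\B^\circ$. If $w$ is covered, then from some point on there is a leader that never changes. After the last restart, the rest of the input is in $L(p)\cap S(p)=L^\circ(p)$, and so $\B^\circ$ accepts it.

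\smallskip\noindent\emph{The case $I=[1,j]$.}
Take the core of Lemma~\ref{lem:odd}. Then $\B^\circ$ has priorities in $[2,j]$ and comes with a map $\pi$. We may assume that each of its states $s$ is reached from some $e^\circ(p)$, say by a word $u$. Then $\B^\circ$ accepts from $s$ only words of $u^{-1}L^\circ(p)\subseteq L(\pi(s))$.

To obtain $\B$, add to $\B^\circ$ the states of $\A$ outside the core, on which $\pi$ and $e$ are the identity, and let $e=e^\circ$ on the core. Add an $a$-transition of priority $1$ from $s$ to $s'$ whenever $L(\pi(s'))=a^{-1}L(\pi(s))$. All the transitions of $\B$ satisfy this equality, and an accepting run eventually uses only transitions of $\B^\circ$. So $\B$ accepts from $e(q)$ only words of $L(q)$. The new transitions allow us to perform restarts, and to wait when there is no leader. Since every word of $L(q)$ is covered, the leader rule accepts it. If the core has $g$ states, then $|\B|\leq g^k+n-g\leq n^k$.

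\smallskip\noindent\emph{The case $I=[0,j]$ with $j\geq1$.}
Apply Lemma~\ref{lem:tight} and take the core of Lemma~\ref{lem:even}. If it is empty, which is always the case for $j=1$, let $\B^\circ$ be a single state without transitions. In either case, $\B^\circ$ has priorities in $[1,j]$ and at most $n^{k-1}$ states.

The states of $\B$ are the pairs $(q,s)$ of a state of $\A$ and a state of $\B^\circ$. We let $\pi(q,s)=q$, and $e(q)=(q,s_0)$ for an arbitrary $s_0$. For every $a$-transition of $\A$ from $q$ to $q'$, and all $s$ and $s'$, there is an $a$-transition from $(q,s)$ to $(q',s')$. Its priority is $0$ if the transition of $\A$ is final, and $1$ otherwise. If the language of $s$ in $\B^\circ$ is contained in $L(q)$, and $\B^\circ$ has an $a$-transition of priority $c$ from $s$ to $s'$, then there is also such a transition of priority $c$.

An accepting run of $\B$ either takes infinitely many final transitions in its first component, or ends with an accepting run of $\B^\circ$ from a pair that satisfies the above containment. In both cases, a run from $e(q)$ reads a word of $L(q)$. Conversely, let the first component follow $\D$ and the second follow the leader rule, moving arbitrarily when there is no leader. The containment holds at each restart and is preserved until the next one. On a word of $L(q)$, either $\D$ takes infinitely many final transitions or the word is covered, and in both cases the run is accepting.
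\end{proof}

\section{A Lower Bound for the Index $[0,3]$ and Above}\label{sec:03}

We now show that the product in the last construction cannot be avoided.

\begin{theorem}\label{thm:03}
Let $I$ be an index that contains $[0,3]$, and let $\eps>0$. For infinitely many $n$, there is a GFG-NPW with $n$ states and a $[0,3]$-realizable language, such that every equivalent GFG $I$-automaton has at least $n^{2-\eps}$ states.
\end{theorem}

The idea is to force an automaton to hold a large table while it waits. With many priorities, one waiting state per table suffices, as in Section~\ref{sec:nontype}. With few priorities, each table needs many states.

\subsection{Tables and Bluffs}\label{ssec:bluff}

Fix an integer $\kappa\geq3$ and a prime $b>\kappa$. Asymptotic notation refers to $b\to\infty$, with $\kappa$ and $I$ fixed. Let $\F$ be the field with $b$ elements. A \emph{table} is a polynomial over $\F$ of degree less than $\kappa$. There are $b^\kappa$ tables, and each is determined by its values at any $\kappa$ points.

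Tables and elements of $\F$ serve as letters, and different kinds of letters are always taken to be disjoint. In each of our languages, a \emph{round} is a finite word of a prescribed form, which contains exactly one table and ends with an element of $\F$, called its \emph{reveal}. An \emph{open round} is a round without its reveal. In a sequence of rounds with tables $f_1,f_2,\dots$ and reveals $x_1,x_2,\dots$, round $r+1$ \emph{deviates} if $x_{r+1}\neq f_r(x_r)$.

Let $\C$ be a GFG-NPW for one of these languages, with a strategy automaton $\D$. Every finite sequence of rounds will be a prefix of a word in the language, so $\D$ can read it. The \emph{outcome} of a nonempty finite path of $\C$ consists of its last state and its least priority. Two paths are \emph{twins} if they have the same first state and the same outcome. Replacing any number of disjoint pieces of a run by twins does not affect acceptance.

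Let $m$ be a memory reached by a sequence of rounds. A \emph{bluff} at $m$ consists of an open round $u$, a set $G$ of more than $\kappa^\kappa$ tables, and, for each $g\in G$, an open round $u_g$ with table $g$. Each $u_g$ must label a twin of the path that $\D$ takes on $u$ from $m$.

A \emph{configuration} is a triple $(m,X,z)$, where $m$ is as above, $X\subseteq\F$ has $\kappa+1$ elements, and $z\in\F$. Given a bluff at $m$, there is a point $x\in X\setminus\{z\}$ at which the tables of $G$ take at least $\kappa+1$ values, since otherwise $|G|\leq\kappa^\kappa$. To \emph{play} the bluff is to read the round $ux$, for such an $x$, and move to the configuration $(m',X',f(x))$. Here $m'$ is the memory reached, $X'$ consists of $\kappa+1$ of these values, and $f$ is the table of $u$.

\begin{lemma}\label{lem:bluff}
Suppose that a word $w$ consists of finitely many rounds followed by the rounds of an infinite sequence of played bluffs. Then almost all the rounds of $w$ deviate. Moreover, replacing the open round $u$ of each bluff by a suitable $u_g$ gives a word $w'$ in which only finitely many rounds deviate, and which $\C$ accepts if it accepts $w$.
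\end{lemma}

\begin{proof}
Let $x_r$ be the reveal of the $r$-th bluff and $f_r$ its table. By the choice of reveals, $x_{r+1}\neq f_r(x_r)$, and $x_{r+1}=g(x_r)$ for some table $g$ in the set $G$ of the $r$-th bluff. Use this $u_g$ in $w'$, and replace the corresponding pieces of the run of $\D$ on $w$ by their twins.
\end{proof}

\subsection{The Language}

Let $h=\kappa-2$, $t=b^h$, and $\Gamma=\{2,\dots,2h+2\}$. A word over $\Gamma$ is \emph{bounded} if, for every odd $p\in\Gamma$, each of its factors without letters smaller than $p$ has fewer than $b$ occurrences of $p$. Boundedness can be checked with $t$ states, using one counter for each odd letter, as in small progress measures~\cite{Jur00}.

A \emph{plateau} is an even letter followed by $2t$ letters, none of which is smaller than it. Let $K\subseteq\Gamma^\omega$ consist of the words with infinitely many plateaus. If the least letter that occurs infinitely often in a word is even, then the word is in $K$. This applies, in particular, to all bounded infinite words. The language $K$ has a deterministic automaton $\Pc$ with $O(t)$ states. It remembers the earliest even letter that has not been followed by a smaller one, and the number of letters read since. This suffices, because a letter that eliminates this candidate also eliminates all later ones. On finding a plateau, $\Pc$ uses priority $2$ and starts afresh. Its other transitions have priority $3$.

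We also use $t$ letters called \emph{keys}. A round is either \emph{short}, of the form $i\,f\,x$, or \emph{long}, of the form $i\,f\,j\,v\,x$. Here $i$ and $j$ are keys, $f$ is a table, $x$ is a reveal, and $v\in\Gamma^*$ is the \emph{body}. A round is \emph{clean} if it is long, $i=j$, and $v$ is bounded. The language $L$ consists of:
\begin{description}
\item[(a)] finite sequences of rounds followed by $i\,f\,j\,w$, with $w\in K$;
\item[(b)] infinite sequences of rounds, almost all of which are clean;
\item[(c)] infinite sequences of rounds with infinitely many short rounds and infinitely many deviating rounds.
\end{description}

\begin{lemma}\label{lem:small03}
The language $L$ is $[0,3]$-realizable, and it has a GFG-NPW with $O(b^\kappa)$ states and priorities in $[0,2h+2]$.
\end{lemma}

\begin{proof}
The words of kinds (a) and (b) are recognized by a deterministic $[1,3]$-automaton $\Kc$ with $O(t)$ states, which returns to its initial state after every round. It uses priority $1$ at the end of a short round, on unequal keys, and on the letter that makes a body unbounded. After such a letter, it runs $\Pc$ on the rest of the body. Its other transitions have priority $2$. The words of kind (c) have a deterministic B\"uchi automaton. The product of the two, with priority $0$ where the B\"uchi automaton has it and with the priorities of $\Kc$ elsewhere, recognizes $L$.

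The NPW has three parts, and it starts in the first. There, it reads a key and a table $f$, and stores only $f$. If a second key follows, it moves to a state $s_f$, which has a $p$-loop of priority $p$ for every $p\in\Gamma$. On a reveal $x$, whether read directly after $f$ or in $s_f$, it enters the second part with the \emph{expected value} $f(x)$. On a letter of $\Gamma$, it may also move from $s_f$ to a copy of $\Pc$ that is shared by all tables. From this copy, a reveal leads back to the initial state. Apart from the loops and the transitions of $\Pc$, all these transitions have priority $1$.

The other two parts run $\Kc$ and use its priorities. The second part also stores the expected value $z$ and, once it has read a table $f$, the value $f(z)$. If the reveal is $z$, then $f(z)$ becomes the expected value. Otherwise, the round deviates and the automaton enters the third part. It stays there until the end of the next short round, where it returns to the initial state with priority $0$. The number of states is $O(b^\kappa+b^2t)=O(b^\kappa)$.

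A run that sees priority $0$ infinitely often reads a word of kind (c). Any other run eventually stays in one part. If it is accepting and stays in the first part, then it stays in some $s_f$ or in $\Pc$, and the word is of kind (a). If it is accepting and stays in another part, then the word is of kind (a) or (b).

The strategy moves from $s_f$ to $\Pc$ exactly when the body becomes unbounded. It accepts a word of kind (a) in whichever part it reads the infinite body. On a word of kind (b), it returns to the first part from the third only finitely often, and it leaves the first part at the end of any clean round. So it eventually runs $\Kc$ forever, and accepts. On a word of kind (c), it leaves the first and third parts by the end of the next short round, and the second part at the next deviating round. So it sees priority $0$ infinitely often.
\end{proof}

\subsection{The Lower Bound}

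Let $\C$ be a GFG $I$-automaton for $L$, with a strategy automaton $\D$. Put $d=|I|$, $k=k(I)$, and $t'=b^{h+1-k}\leq t$.

\begin{lemma}\label{lem:wait}
Fix a memory reached by a sequence of rounds, a key $i$, and a table $f$. The paths that $\D$ takes from this memory on the words $i\,f\,i\,v$, with $v$ bounded, end in at least $t'$ different states of $\C$.
\end{lemma}

\begin{proof}
Let $Q'$ be the set of these states. We may assume that $|Q'|\leq t$. Then every cycle of $\C$ within $Q'$, whose letters are in $\Gamma$ and whose least letter is odd, is rejecting. Indeed, such a cycle contains a closed path of length at most $2t$ that includes both its least letter and its least priority. Repeating this path gives an infinite body with finitely many plateaus.

Define sets of words by
\[
U_{h+1}=\{2h+2\},\qquad U_r=(2r)\,U_{r+1}^*\big((2r+1)\,U_{r+1}^*\big)^{b-1}\quad\text{for }1\leq r\leq h.
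\]
Call a body $v$ \emph{$r$-admissible} if all the words of $vU_r^*$ are bounded. The empty body is $1$-admissible. Let an \emph{$r$-memory} be a $U_r$-recurrent memory that is reached by $i\,f\,i\,v$, for an $r$-admissible $v$. For an $r$-memory $m$, let $Z_r(m)$ be the cycle of $\C$ formed by the transitions that $\D$ takes from $m$ on $U_r^*$. It lies within $Q'$. It is accepting, because it is traced by a closed path of $\D$ whose least letter is $2r$.

We prove, by downward induction on $r$, that if $Z_r(m)$ has at most $e$ different even priorities, then it has at least $b^{h+2-r-e}$ states. The lemma is the case $r=1$ and $e=k$. For $r=h+1$ there is nothing to prove, since $e\geq1$.

Let $r\leq h$. From $m$, read the letter $2r$ and then a word of $U_{r+1}^*$ that leads to a $U_{r+1}$-recurrent memory $m_1$. Continue with the letter $2r+1$ and another such word, reaching $m_2$, and so on up to $m_b$. At each $m_s$, any word of $U_{r+1}^*$ may be inserted while staying within a prefix of a word of $U_r$. So these are $(r+1)$-memories, and all the cycles $Z_{r+1}(m_s)$ are contained in $Z_r(m)$.

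If no two of these cycles share a state, then $Z_r(m)$ has at least $b\cdot b^{h+1-r-e}$ states. Otherwise, let $Z_{r+1}(m_s)$ and $Z_{r+1}(m_{s'})$ share a state, where $s<s'$. Together with the path from $m_s$ to $m_{s'}$, they form a cycle whose least letter is $2r+1$. This cycle is rejecting, so it avoids the least priority of $Z_r(m)$, which is even. Hence $Z_{r+1}(m_s)$ has at most $e-1$ even priorities, and it alone has at least $b^{h+2-r-e}$ states.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:03}]
We show that $|\C|\geq b^\kappa t'/(2d\kappa^\kappa)=\Omega(b^{2\kappa-1-k})$. By Lemma~\ref{lem:small03}, this suffices once $\kappa>(k+1)/\eps$. Assume that $\C$ is smaller. Call a bluff \emph{short} or \emph{clean} if all its open rounds are so.

Fix a memory $m$ reached by a sequence of rounds, and a key $i$. Say that a table $f$ \emph{produces} an outcome if this is the outcome of $\D$ from $m$ on some word $i\,f\,i\,v$ with $v$ bounded. An outcome is \emph{popular} if more than $\kappa^\kappa$ tables produce it. There are at most $d|\C|$ outcomes, and by Lemma~\ref{lem:wait} every table produces at least $t'$ of them. So the number of tables that produce no popular outcome is at most $d|\C|\kappa^\kappa/t'<b^\kappa/2$. Hence, for at least half of the tables $f$, there is a clean bluff at $m$ whose open round $u$ starts with $i\,f$.

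Consider the finite graph of configurations whose edges are the plays of short and clean bluffs. Every configuration has an outgoing edge. Take a bottom strongly connected component of this graph. It has no short edge. Indeed, otherwise we could play infinitely many short bluffs, and in Lemma~\ref{lem:bluff} the word $w$ would be of kind (c), whereas $w'$ would be outside $L$.

Fix a configuration in this component, with memory $m$. For each key $i$, let $Q_i$ be the set of states of $\C$ that $\D$ reaches from $m$ by those words $i\,f$ that start a clean bluff. As there is no short bluff at $m$, at most $\kappa^\kappa$ of these words have the same outcome. Therefore, $|Q_i|\geq b^\kappa/(2d\kappa^\kappa)$.

We claim that the sets $Q_i$ are pairwise disjoint. Suppose that $i\neq j$, and that $i\,f$ and $j\,g$ start clean bluffs and lead to the same state. Play each of the two bluffs and return to the configuration. This gives two closed paths at $m$, whose labels $i\,f\,i\,\alpha$ and $j\,g\,j\,\beta$ consist of clean rounds. By (b), both are accepting. Crossing over at the common state, we obtain a closed path of $\C$ with the label
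\[
i\,f\,j\,\beta\;j\,g\,i\,\alpha,
\]
which uses exactly the transitions of the two paths, and so is accepting. Repeating it gives an accepted word with infinitely many unclean rounds and finitely many short rounds. Such a word is not in $L$, which proves the claim.

Thus, $|\C|\geq t\,b^\kappa/(2d\kappa^\kappa)$, contrary to our assumption.
\end{proof}

\section{A Lower Bound for the Indices $[0,2]$ and $[1,4]$}\label{sec:02}

Two indices with $k(I)\geq2$ do not contain $[0,3]$. The following theorem handles both, as $[1,4]$ contains $[0,2]$.

\begin{theorem}\label{thm:02}
Let $\eps>0$. For infinitely many $n$, there is a GFG $[0,3]$-automaton with $n$ states and a $[0,2]$-realizable language, such that every equivalent GFG $[1,4]$-automaton has at least $n^{3/2-\eps}$ states.
\end{theorem}

We begin with a general scheme, which is used again in Section~\ref{sec:cons}. We keep the notions of Section~\ref{ssec:bluff}. Let $\Gamma$ be an alphabet, let $H\subseteq\Gamma^*$ be a nonempty prefix-closed set of \emph{honest} words, and let $K\subseteq\Gamma^\omega$ be a language in which membership does not depend on finite prefixes. An infinite word is honest if all its prefixes are. Rounds now have the form $f\,v\,x$, with a body $v\in\Gamma^*$. A round \emph{fails} if it deviates or its body is not honest. The language $L(H,K)$ consists of the infinite sequences of rounds in which infinitely many rounds fail, and of the finite sequences of rounds followed by $f\,w$, with $w\in K$.

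A \emph{watcher} is a complete NPW over $\Gamma$ with a distinguished \emph{exit} state and three properties: no honest word can lead to the exit; every accepting run that avoids the exit reads a word of $K$; and some strategy, on every word of $K$, either reaches the exit or accepts.

\begin{lemma}\label{lem:schemeup}
Let $\W$ be a watcher, and let $\Pc$ be a complete deterministic automaton for $K$. Let $\Hc$ be a deterministic automaton that can read exactly the honest words, and accepts an honest infinite word iff it is in $K$. Suppose that $\W$ and $\Hc$ do not use priority $0$. Then $L(H,K)$ has a GFG-NPW with $O(b^\kappa|\W|+b^2|\Hc|+|\Pc|)$ states, whose priorities are $0$, $1$, and those of the three automata.
\end{lemma}

\begin{proof}
From its initial state, the NPW reads a table $f$, stores it, and runs $\W$ on the body. At the reveal $x$, it keeps only the expected value $f(x)$. In a round that it starts with an expected value $z$, it stores $z$ and the value of the round's table at $z$, and runs $\Hc$ on the body. If the reveal is $z$, then the second stored value becomes the expected one. Otherwise, it returns to the initial state with priority $0$. Whenever $\W$ exits or $\Hc$ cannot move, the NPW enters a single shared copy of $\Pc$. From this copy, a reveal leads to the initial state with priority $0$. All the other added transitions have priority $1$.

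Priority $1$ occurs in every round, and priority $0$ occurs only in failing rounds. So an accepted infinite sequence of rounds is in $L(H,K)$. Conversely, consider any run on an infinite sequence of rounds that sees priority $0$ finitely often. From some point on, it starts every round with the correct expected value, and would detect a failure. So only finitely many rounds fail.

On a word with an infinite body, an accepting run ends in one of the three automata, so the body is in $K$. If the body is in $K$, then following the strategy of $\W$ gives an accepting run.
\end{proof}

Let $\C$ be a GFG-NPW for $L(H,K)$, with a strategy automaton $\D$. Given a memory $m$ reached by a sequence of rounds, and a table $f$, call a body $v$ \emph{plausible} if the path of $\D$ from $m$ on $f\,v$ has a twin labelled $f\,v'$, with $v'$ honest.

\begin{lemma}\label{lem:schemelow}
Suppose that $\C$ has at most $d$ priorities, and let $m_0$ be a memory reached by a sequence of rounds. Suppose that for every memory reached from $m_0$ by a sequence of rounds, and for every table, the plausible bodies lead to at least $s$ states of $\C$. Then $|\C|\geq b^\kappa s/(d\kappa^\kappa)$.
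\end{lemma}

\begin{proof}
Otherwise, at each such memory, some outcome arises from plausible bodies for more than $\kappa^\kappa$ tables. This gives a bluff in which all the words $u_g$ have honest bodies. Play such bluffs forever. In Lemma~\ref{lem:bluff}, the word $w$ is then in $L(H,K)$ and the word $w'$ is not, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:02}]
Let $T=b^{\kappa-2}$. The alphabet $\Gamma$ consists of a letter $\rho$ and of \emph{dominoes} $(r,y,y')$, with a \emph{rank} $r\in\{2,3\}$ and two \emph{values} $y,y'\in\{1,\dots,T\}$. Two consecutive dominoes \emph{clash} if the second value of the first differs from the first value of the second. A word is honest if it has neither a clash nor $T$ consecutive dominoes of rank $3$.

The occurrences of $\rho$ divide a word into \emph{segments}. A segment is \emph{hit} if it has $2T$ consecutive dominoes of rank $3$, or if it has an honest prefix whose last domino clashes with the next one. A word with infinitely many occurrences of $\rho$ is in $K$ iff infinitely many of its segments are hit. Any other word is in $K$ iff it has infinitely many dominoes of rank $2$.

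\smallskip\noindent\emph{The small automaton.}
The automaton $\Hc$ stores the last value and the number of trailing dominoes of rank $3$. It has priority $1$ on $\rho$ and priority $2$ on dominoes.

The automaton $\Pc$ checks, with $O(T^2)$ states, whether the current segment is hit. Until it is, $\Pc$ has priority $1$ on $\rho$ and priority $2$ on dominoes. Once it is, $\Pc$ has priority $1$ on dominoes of rank $3$, and priority $0$ on dominoes of rank $2$ and on the $\rho$ that ends the segment. An infinite segment that is not hit has infinitely many dominoes of rank $2$, so $\Pc$ recognizes $K$. Note that $\Pc$ uses priority $0$ only on dishonest words. Hence $L(H,K)$ is recognized by a deterministic $[0,2]$-automaton that runs $\Pc$ on each body, has priority $0$ on the reveals of failing rounds, and has priority $1$ on tables and on other reveals.

The watcher has priority $1$ on $\rho$ and priority $r$ on dominoes of rank $r$. At the start of each segment, it stores only the last value, and exits on a clash. After any domino, it may switch for the rest of the segment to counting consecutive dominoes of rank $3$, starting from zero. It then ignores values, and exits when the count reaches $T$. It has $O(T)$ states, and the first two properties of a watcher are clear. Its strategy switches as soon as the segment contains $T$ consecutive dominoes of rank $3$. This strategy exits on every word with a hit segment, and it exits or accepts on every other word of $K$.

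By Lemma~\ref{lem:schemeup}, we obtain a GFG $[0,3]$-automaton with $O(b^\kappa T+b^2T^2)=O(b^{2\kappa-2})$ states.

\smallskip\noindent\emph{The lower bound.}
Let $\C$ be an equivalent GFG automaton with priorities in $[1,4]$. Let $m_0$ be a memory that is reached by rounds and is recurrent for the set of all rounds. The transitions taken from $m_0$ on sequences of rounds are those of one closed path, which we may choose to include a dishonest round. This path is accepting, so priority $1$ does not occur on it. Fix a memory $m$ reached from $m_0$ by rounds, and a table $f$. We show that the plausible bodies lead to at least $T(T-1)$ states. Lemma~\ref{lem:schemelow} then gives $|\C|=\Omega(b^{3\kappa-4})$, which proves the theorem for large $\kappa$.

Call a memory \emph{careful} if the paths of $\D$ from it on honest $\rho$-free words satisfy two conditions. First, they avoid priority $2$. Second, if two such words differ only in the second value of their last domino, then their last transitions are not twins.

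We claim that some plausible body, whose honest counterpart is empty or ends with $\rho$, leads to a careful memory. We build a body $v$ and its honest counterpart $v'$ in stages, starting with empty words. Suppose that the memory reached by $v$ is not careful. If the first condition fails on a word $u$, append $u\rho$ to both $v$ and $v'$. If the second condition fails on $u(r,y,y_1)$ and $u(r,y,y_2)$, append
\[
u\,(r,y,y_1)\,(2,y_2,y_2)\,\rho\ \text{ to } v,\qquad u\,(r,y,y_2)\,(2,y_2,y_2)\,\rho\ \text{ to } v'.
\]
These words label twins, the former is a hit segment followed by $\rho$, and the latter is honest. If the process never ends, then either $\D$ sees priority $2$ infinitely often, or the limit of $v$ is in $K$. In both cases the run of $\D$ is accepting, and hence so is its twin run. But the limit of $v'$ is honest and has infinitely many occurrences of $\rho$, so it is not in $K$. This proves the claim.

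Every extension of this body by an honest $\rho$-free word is plausible. Let $U$ be the set of honest words that consist of a domino of rank $2$, then $T-1$ dominoes of rank $3$, and then a domino of rank $2$, and whose very first and very last values are $1$. All the words of $U^*$ are honest. From the careful memory, move by a word of $U^*$ to a $U$-recurrent memory, and let $Z$ be the cycle of $\C$ traced from it on $U^*$. The cycle $Z$ is accepting and avoids priority $2$, so all its transitions have priority $4$.

A body that ends with dominoes of rank $3$ alone is not in $K$. Hence the transitions of $Z$ on such dominoes form an acyclic graph, and we can order the states of $Z$ so that all these transitions go forward. Starting at the recurrent memory, read the first domino of a word of $U$. At each of the next $T-1$ steps, there are $T$ dominoes of rank $3$ that avoid a clash. By carefulness, they lead to $T$ different states of $Z$, all later than the current one. Choosing the latest, we advance by at least $T$ places at each step. So $Z$ has at least $T(T-1)$ states.
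\end{proof}

\section{Consequences}\label{sec:cons}

Table~\ref{table} summarizes our results on typeness and on the cost of changing the index.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l||c|c|c|c|}
Target index $I$ & $k(I)$ & Type & Lower bound & Upper bound\\
\hline\hline
$[0,1]$, $[1,2]$ & $1$ & Yes~\cite{BKS17} & $n$ & $n$~\cite{BKS17}\\
$[1,3]$ & $1$ & No & $n$ & $n$\\
$[0,2]$, $[1,4]$ & $2$ & No & $n^{3/2-\eps}$ & $n^2$\\
$[0,3]$, $[1,5]$ & $2$ & No & $n^{2-\eps}$ & $n^2$\\
All larger indices & $\geq3$ & No & $n^{2-\eps}$ & $n^{k(I)}$\\
\hline
\end{tabular}
\caption{Translating a GFG-NPW with $n$ states and an $I$-realizable language into a GFG $I$-automaton. The gaps between the exponents in the third and fifth rows remain open.}
\label{table}
\end{table}

\paragraph*{Priorities on States}
In~\cite{BKS17}, priorities are placed on states. Given one of our automata, split each $a$-transition into an $a$-transition followed by a transition on a fresh letter. Give the new middle state the priority of the transition, and give the old states the largest priority. This preserves both GFGness and $I$-realizability. An equivalent GFG $I$-automaton on a substructure of the result induces one on a substructure of the original automaton: keep the transitions of which both halves are kept, and give each the smaller of the priorities of its source and its middle state.

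Thus, typeness with priorities on states implies typeness with priorities on transitions. The positive results of~\cite{BKS17} therefore hold in our setting, and our negative results hold in theirs. Together with Theorems~\ref{thm:nontype} and~\ref{thm:02}, and the trivial case of a single priority, we obtain the following in both settings.

\begin{corollary}
GFG-NPWs are $I$-type iff $I$ has at most two priorities.
\end{corollary}

Priorities can also be moved to states by recording the last one seen. This multiplies the bound of Theorem~\ref{thm:upper} by $|I|$. In our lower bounds on size, the number of priorities depends only on $\eps$ and $I$, so these bounds hold unchanged.

\paragraph*{Determinization}
A GFG B\"uchi automaton with $n$ states has an equivalent deterministic one with $O(n^2)$ states~\cite{KS15}. By typeness, so does a GFG Rabin automaton whose language is $[0,1]$-realizable~\cite{BKS17}. The scheme of Section~\ref{sec:02} shows that the exponent in both results is optimal.

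\begin{theorem}
Let $\eps>0$. For infinitely many $n$, there is a GFG B\"uchi automaton with $n$ states, such that every equivalent deterministic B\"uchi automaton has at least $n^{2-\eps}$ states.
\end{theorem}

\begin{proof}
The alphabet $\Gamma$ now consists of \emph{challenges} $c=(c_1,\dots,c_\kappa)\in\F^\kappa$ and of \emph{dominoes} $(g,g')$, where $g$ and $g'$ are polynomials over $\F$ of degree less than $\kappa$. A word is honest if, in every two consecutive dominoes, the second polynomial of the first equals the first polynomial of the second. A \emph{hit} is a challenge $c$ followed by dominoes $\delta_1,\dots,\delta_{r+1}$, with $1\leq r\leq\kappa$, such that the second polynomial of $\delta_r$ and the first polynomial of $\delta_{r+1}$ differ at the point $c_r$. Let $K$ consist of the words with infinitely many hits.

The B\"uchi automaton $\Pc$ stores $c$, $r$, and one field element, so it has $O(b^{\kappa+1})$ states. The automaton $\Hc$ stores one polynomial, and all its priorities are $1$. After each domino, the watcher chooses a point, and stores it together with the value of the domino's second polynomial there. It exits if the next letter is a domino whose first polynomial has another value at this point. It has $O(b^2)$ states, and all its priorities are $1$. Its strategy chooses the point $c_r$ after the $r$-th domino that follows a challenge $c$, and so it exits by the end of the first hit. Lemma~\ref{lem:schemeup} gives a GFG B\"uchi automaton for $L(H,K)$ with $O(b^{\kappa+2})$ states.

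Let $\C$ be an equivalent deterministic B\"uchi automaton. Fix a state reached by a sequence of rounds and a table, and let $Q'$ be the set of states to which honest bodies lead from it. We claim that $|Q'|\geq b^\kappa/(2\kappa^\kappa)$.

Suppose not, and consider any state of $Q'$. More than $\kappa^\kappa$ challenges label twin transitions from it, so some coordinate $r$ takes more than $\kappa$ values among these challenges. Read one of them, followed by $r-1$ dominoes $(0,0)$. The state reached does not depend on which of these challenges was read. Since $2|Q'|<b^\kappa$, two dominoes $(0,g)$ and $(0,g')$ with $g\neq g'$ label twin transitions from this state. As $g$ and $g'$ agree on fewer than $\kappa$ points, we can choose the challenge $c$ so that $g(c_r)\neq g'(c_r)$. The words
\[
c\,(0,0)^{r-1}(0,g)(g',0)\qquad\text{and}\qquad c\,(0,0)^{r-1}(0,g')(g',0)
\]
then label twins. The first is a hit. The second is honest and starts with a challenge, so the twins end in $Q'$. Iterating, we obtain a body in $K$ and an honest body on which $\C$ gives the same answer. As an honest word has no hits, this is a contradiction.

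Honest bodies are plausible, so Lemma~\ref{lem:schemelow} gives $|\C|\geq b^{2\kappa}/(4\kappa^{2\kappa})$. It remains to choose $\kappa$ with $2\kappa/(\kappa+2)>2-\eps$.
\end{proof}

\end{document}
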